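\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\A}{\mathcal{A}}

\title{{\small Algebraic Geometry, Number Theory, Moufang loops}\\
A short proof that a cubic surface can have a non-associative Moufang loop of point classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\theta$ be a primitive cube root of unity. Kanevsky proved that on the surface $T_0^3+T_1^3+T_2^3+\theta T_3^3=0$ over $\mathbb{Q}_3(\theta)$, congruence modulo $(1-\theta)^3$ is an admissible equivalence whose classes form a non-associative commutative Moufang loop of order $243$. We give a short proof of the whole theorem. Admissibility follows from the chord formula and the formula for the sum of the roots of a cubic. Associativity fails because a permutation matrix and a diagonal matrix do not commute.
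\end{abstract}

\section{Introduction}
\label{intro}

Let $V$ be a smooth cubic surface over a field $k$. Points $P_1,P_2,P_3\in V(k)$, with repetitions allowed, are called \emph{collinear} if some $k$-line either cuts out the cycle $P_1+P_2+P_3$ on $V$, or lies on $V$ and contains all three. Two points need not determine a third in this way, since every point has a whole pencil of tangent lines. Manin \cite{manin1,manin3} obtained a composition law by passing to classes of points.

\begin{defi}
An equivalence relation $\sim$ on $V(k)$ is admissible if, for any two collinear triples $P_1,P_2,P_3$ and $P_1',P_2',P_3'$, the relations $P_1\sim P_1'$ and $P_2\sim P_2'$ imply $P_3\sim P_3'$.
\end{defi}

The classes of such a relation form a commutative Moufang loop (Section \ref{summary}), and Manin asked whether this loop can be non-associative \cite[Problem 11.11]{manin3}. Kanevsky \cite{kan1} showed that it can, using the surface
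\begin{equation}
\label{diag}
T_0^3+T_1^3+T_2^3+\theta T_3^3=0
\end{equation}
over $\mathbb{Q}_3(\theta)$, where $\theta^2+\theta+1=0$. His proof parametrizes the classes and expands the composition in powers of $1-\theta$. It treats tangents, chords through distant points and chords through nearby points separately, and it evaluates both bracketings of a triple product numerically.

We reprove his result (Theorem \ref{maintheorem}) in Sections \ref{compsection} and \ref{proofsection}. Three observations replace these computations.
\begin{enumerate}
\item For two points with different reductions, the coefficients of the homogeneous chord formula are units. So the formula respects congruences, and there is no need to expand it.
\item The points with a given reduction lie in an affine chart in which the equation has no quadratic terms. In this chart, any three collinear points satisfy
\[
q_1+q_2+q_3\equiv 0 \pmod 3 .
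\]
This one linear relation covers tangents and chords together, whatever the distance between the points.
\item Two translations of the loop are induced by linear maps, whose commutator multiplies $T_3$ by a primitive cube root of unity. In an Abelian group, translations commute.
\end{enumerate}
The only property of the coefficient of $T_3^3$ that we need is that it differs from $1$ by a uniformizer. In Section \ref{global} we use this to give an example over $\mathbb{Q}(\theta)$.

\section{Quasigroups and Moufang loops of point classes}
\label{summary}

Let $\A$ be an admissible equivalence and put $E=V(k)/\A$. For $X,Y\in E$, let $X\circ Y$ be the class of any point collinear with a point of $X$ and a point of $Y$. Since collinearity is symmetric,
\begin{equation}
\label{sym}
X\circ Y=Y\circ X,\qquad (X\circ Y)\circ Y=X .
\end{equation}
Fix $U\in E$ and set $XY=U\circ(X\circ Y)$. By (\ref{sym}), this makes $E$ a commutative loop with unit $U$.

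\begin{theorem}[{Manin \cite[Theorem 1.5 and Chapter II]{manin3}}]
\label{manin}
Let $V$ be a smooth cubic surface over a field $k$ of characteristic zero. Suppose that some $k$-point lies on none of the $27$ lines (such a point is of general type in Manin's sense). Then, for every admissible $\A$ and every $U$, the loop $E$ is a commutative Moufang loop (CML), that is, it satisfies $(XY)(XZ)=X^2(YZ)$.
\end{theorem}

As in \cite{kan1}, this general theorem is what allows us to call $E$ a CML. It plays no part in proving admissibility or non-associativity, or in counting the classes.

\section{Prior results on admissible equivalences}
\label{prior}

\subsection{Associative cases}
Brauer equivalence always gives an Abelian group \cite[Chapter VI]{manin3}. For a cubic surface with good reduction over a $p$-adic field, Swinnerton-Dyer \cite[Theorem 2]{sd} proved that an admissible equivalence has only one class, apart from possible exceptions for $p=2,3$. Kanevsky, Salazar and Harvey \cite{ksh} study $R$-equivalence in exceptional cases with $p=2$.

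\subsection{The non-associative example}
The surface (\ref{diag}), the equivalence relation and the theorem about them are due to Kanevsky \cite[Theorem 4.1]{kan1}, and his is the only earlier proof that we know. His sequel \cite{kan2}, which we quote from its abstract, shows that the relation is the finest admissible one. We do not treat that further result.

We assume no lemma of \cite{kan1}, but we keep several of its ideas: sorting points by their reductions, rescaling by a uniformizer, counting by Hensel's lemma, and composing with Eckardt points. The valuation estimate that ends our Case 2 also has a counterpart in \cite[Section 6]{kan1}. The simplification comes from the three observations in the introduction.

\subsection{Reflections}
The study of $E$ through the group generated by the involutions $X\mapsto Y\circ X$ goes back to \cite[Chapter I]{manin3}. The reflections attached to Eckardt points are classical, as is the action of the Heisenberg group of order $27$ on a cyclic cubic surface; see for example \cite{dd}. The two matrices in Section \ref{nonassoc} generate this group.

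\section{Notation and main result}
\label{sectDef}

From now on $k=\mathbb{Q}_3(\theta)$ and $K=\mathbb{Z}_3[\theta]$. The maximal ideal $\p=(1-\theta)$ of $K$ has residue field $\mathbb{F}_3$. It is also generated by
\[
\pi=\theta(1-\theta),\qquad \pi^2=-3 .
\]
Let $\nu$ be the valuation with $\nu(\pi)=1$. Since $3K=\p^2$, the binomial formula gives
\begin{equation}
\label{cube}
w\equiv\epsilon \pmod{\p},\quad \epsilon\in\{0,1,-1\}\qquad\Longrightarrow\qquad w^3\equiv\epsilon\pmod{\p^3}.
\end{equation}

A vector over $K$ is \emph{primitive} if one of its coordinates is a unit. Two points of $\mathbb{P}^3(k)$ are \emph{congruent modulo $\p^n$} if their primitive coordinate vectors agree modulo $\p^n$ up to a unit factor. Equivalently, as in \cite{kan1}, the vectors agree modulo $\p^n$ once the first unit coordinate of each is scaled to $1$.

Fix $\lambda\in K$ with $\nu(\lambda-1)=1$, and let $V$ be the surface
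\[
F(T)=T_0^3+T_1^3+T_2^3+\lambda T_3^3=0 .
\]
The choice $\lambda=\theta$ gives (\ref{diag}), and the following is then Kanevsky's theorem.

\begin{theorem}
\label{maintheorem}
Let $\A$ be congruence modulo $\p^3$ on $V(k)$. Then $\A$ is admissible, and the CML $V(k)/\A$ has $243$ elements and is non-associative, whichever class is taken as the unit.
\end{theorem}

We write $P\sim P'$ for the relation $\A$. Permutations of $T_0,T_1,T_2$ preserve $V$, $\A$ and collinearity.

We shall use the usual chord formula. Put $B(x,y)=x_0^2y_0+x_1^2y_1+x_2^2y_2+\lambda x_3^2y_3$. If $F(x)=F(y)=0$, then $F(sx+ty)=3st\,\bigl(B(x,y)s+B(y,x)t\bigr)$. So if $x$ and $y$ represent distinct points and the line through them is not contained in $V$, its third point on $V$ is represented by the non-zero vector
\begin{equation}
\label{chord}
B(y,x)\,x-B(x,y)\,y .
\end{equation}

\section{\texorpdfstring{Number of points and non-associativity modulo $\p^3$}{Number of points and non-associativity}}
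\label{compsection}

\begin{lemma}
\label{lem1}
The set $V(k)$ is the disjoint union of the sets $D_0,D_1,D_2$ of its points that are congruent modulo $\p$ to
\[
(0,1,-1,0),\qquad (1,0,-1,0),\qquad (1,-1,0,0)
\]
respectively. No $k$-line lies on $V$.
\end{lemma}

We call the sets $D_i$ \emph{discs}. A permutation of $T_0,T_1,T_2$ permutes $D_0,D_1,D_2$ in the same way, so it is enough to describe one of them. For $q=(a,b,c)$ put
\[
P(q)=(1+\pi a,\,-1+\pi a,\,\pi b,\,\pi c),\qquad f(q)=2(a^3-a)+b^3+\lambda c^3 .
\]

\begin{lemma}
\label{lem2}
(i) The map $q\mapsto P(q)$ is a bijection from the zeros of $f$ in $K^3$ onto $D_2$, and $P(q)\sim P(q')$ if and only if $q\equiv q'\pmod 3$.\\
(ii) A pair $(b,c)\in K^2$ extends to a zero $(a,b,c)\in K^3$ of $f$ if and only if $b+c\in\p$.\\
(iii) The relation $\A$ has $243$ classes.
\end{lemma}

\begin{lemma}
\label{lem3}
Define points of $V(k)$ and linear automorphisms of $V$ by
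\begin{align*}
U_0&=(1,-1,0,0), & \sigma_0(x)&=(x_1,x_0,x_2,x_3),\\
U_1&=(1,0,-1,0), & \sigma_1(x)&=(x_2,x_1,x_0,x_3),\\
U_2&=(1,-\theta,0,0), & \sigma_2(x)&=(\theta^2x_1,\theta x_0,x_2,x_3).
\end{align*}
Then $U_i,R,\sigma_i(R)$ are collinear for every $R\in V(k)$ and $i=0,1,2$.
\end{lemma}

\begin{proposition}
\label{prop1}
If $\A$ is admissible, then the loop $V(k)/\A$ is non-associative for every choice of unit.
\end{proposition}

Admissibility is proved in Section \ref{proofsection}, from Lemmas \ref{lem1} and \ref{lem2} only.

\subsection{Proof of Lemma \ref{lem1}}
Let $x$ be a primitive zero of $F$. Choose $\epsilon_i\in\{0,1,-1\}$ with $x_i\equiv\epsilon_i\pmod{\p}$, and let $n=\epsilon_0+\epsilon_1+\epsilon_2+\epsilon_3\in\mathbb{Z}$. By (\ref{cube}),
\[
n+(\lambda-1)\epsilon_3\equiv0\pmod{\p^3}.
\]
Reading this modulo $\p$, $\p^2$ and $\p^3$ in turn gives $3\mid n$, then $\epsilon_3=0$, then $9\mid n$. Hence $n=0$, and the non-zero triple $(\epsilon_0,\epsilon_1,\epsilon_2)$ is a permutation of $(1,-1,0)$.

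Thus $V(k)$ has only three reductions modulo $\p$. The $k$-points of a $k$-line reduce onto the four points of an $\mathbb{F}_3$-line, so no $k$-line lies on $V$. \qed

\subsection{Proof of Lemma \ref{lem2}}
(i) For a primitive vector $x$ representing a point of $D_2$, the difference $x_0-x_1$ is a unit. So the point has a unique representative with $x_0-x_1=2$, and this has the form $P(q)$ with $q\in K^3$. Since $6\pi=-2\pi^3$,
\[
F(P(q))=6\pi a+\pi^3(2a^3+b^3+\lambda c^3)=\pi^3f(q).
\]
This gives the bijection. If $P(q')\equiv wP(q)\pmod{\p^3}$ for a unit $w$, then comparing $x_0-x_1$ gives $w\equiv1\pmod{\p^3}$. So $P(q)\sim P(q')$ means $\pi q\equiv\pi q'\pmod{\p^3}$, that is, $q\equiv q'\pmod 3$.

(ii) On $K^3$ we have $f(q)\equiv b+c\pmod{\p}$, so the condition is necessary. If it holds, then $f$, as a polynomial in $a$, reduces to $2(a^3-a)$, which has three simple roots in $\mathbb{F}_3$. By Hensel's lemma it has exactly three roots in $K/3K$, and each of them lifts to a root in $K$.

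(iii) The ring $K/3K$ has $9$ elements, so there are $9\cdot3=27$ pairs $(b,c)$ modulo $3$ with $b+c\in\p$. By (i) and the proof of (ii), each gives exactly three classes in $D_2$. There are three discs, and $3\cdot27\cdot3=243$. \qed

\subsection{Remark}
By Lemma \ref{lem2}(ii), the pairs $(b,c)$ coming from $D_2$ include all of $\p\times\p$, which is Zariski dense in the plane. So $V(k)$ is not contained in the $27$ lines, and $V$ satisfies the hypothesis of Theorem \ref{manin}.

\subsection{Proof of Lemma \ref{lem3}}
After permuting coordinates, it suffices to treat $u=(1,-\zeta,0,0)$ and $\sigma(x)=(\zeta^2x_1,\zeta x_0,x_2,x_3)$, where $\zeta^3=1$. Let $x$ represent $R$. Then
\[
B(u,x)=x_0+\zeta^2x_1,\qquad B(x,u)=x_0^2-\zeta x_1^2=(x_0-\zeta^2x_1)\,B(u,x).
\]
If $R$ is not the point $u$, then (\ref{chord}) applies by Lemma \ref{lem1}, and the third point is $x-(x_0-\zeta^2x_1)u=\sigma(x)$. If $R$ is the point $u$, then $\sigma(R)=R$, and $R,R,R$ are collinear because $F(1,-\zeta,0,t)=\lambda t^3$. \qed

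\subsection{Proof of Proposition \ref{prop1}}
\label{nonassoc}
Suppose that the loop with unit $U$ is associative, and hence an Abelian group. By (\ref{sym}) we have $(XY)(X\circ Y)=U\circ U$, so $X\circ Y=CX^{-1}Y^{-1}$ with $C=U\circ U$. Each map $X\mapsto Y\circ(Z\circ X)=Y^{-1}ZX$ is therefore a translation, and any two such maps commute. By Lemma \ref{lem3}, two of them are induced by $\rho=\sigma_0\sigma_1$ and $\delta=\sigma_0\sigma_2$, that is, by
\[
\rho(x)=(x_1,x_2,x_0,x_3),\qquad \delta(x)=(\theta x_0,\theta^2x_1,x_2,x_3).
\]
So $\delta\rho(Q)\sim\rho\delta(Q)$ for all $Q\in V(k)$. On the other hand,
\[
\delta\rho(x)=(\theta x_1,\theta^2x_2,x_0,x_3),\qquad
\theta^{-1}\rho\delta(x)=(\theta x_1,\theta^2x_2,x_0,\theta^2x_3).
\]
By Lemma \ref{lem2}(ii) there is a point $Q\in V(k)$ with coordinates $x=P(a,-1,1)$, $a\in K$. For this $x$ the two vectors above share the unit coordinate $x_0$, while their last coordinates differ by $(1-\theta^2)\pi\notin\p^3$. Hence $\delta\rho(Q)\not\sim\rho\delta(Q)$, a contradiction. \qed

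\medskip
With the class of $U_0$ as unit, this says explicitly that $(U_1Q)U_2\neq U_1(QU_2)$ in $V(k)/\A$.

\section{\texorpdfstring{Proof of admissibility of congruence modulo $\p^3$}{Proof of admissibility}}
\label{proofsection}

\begin{proposition}
\label{adm}
If $P_1,P_2,P_3\in V(k)$ are collinear, then the classes of $P_1$ and $P_2$ modulo $\p^3$ determine the class of $P_3$.
\end{proposition}

Each class lies in one disc, so the classes of $P_1$ and $P_2$ determine which of the following two cases occurs.

\subsection{Case 1: points in different discs}
After permuting coordinates, we may represent $P_1$ and $P_2$ by vectors
\[
x\equiv(1,-1,0,0),\qquad y\equiv(0,1,-1,0)\pmod{\p}.
\]
Then $B(x,y)\equiv1$ and $B(y,x)\equiv-1$, so the vector (\ref{chord}) is congruent to $-x-y\equiv(-1,0,1,0)$ modulo $\p$. Thus it is primitive, and $P_3$ lies in the third disc. The entries of (\ref{chord}) are polynomials over $K$ in $x$ and $y$, so modulo $\p^3$ they depend only on $x$ and $y$ modulo $\p^3$. This settles Case 1.

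\subsection{Case 2: points in the same disc}
We may assume that $P_1,P_2\in D_2$; the two points may coincide. Then $P_3\in D_2$ as well, since otherwise Case 1, applied to $P_1$ and $P_3$, would put $P_2$ outside $D_2$. Write $P_i=P(q_i)$. By Lemma \ref{lem2}(i), it is enough to prove that
\begin{equation}
\label{sum}
q_1+q_2+q_3\equiv0\pmod 3 .
\end{equation}

The entries of $q$ are affine coordinates on the chart $T_0\neq T_1$. Write $q_1=(a,b,c)$, and let $d=(\alpha,\beta,\gamma)\in K^3$ be a primitive direction vector of the line that cuts out $P_1+P_2+P_3$. Then $q_2=q_1+rd$ and $q_3=q_1+sd$, where $r,s\in K$ because $d$ is primitive. The polynomial $f(q_1+td)$ has the roots $0,r,s$, counted with multiplicity, so
\[
f(q_1+td)=g\,t(t-r)(t-s),\qquad g=2\alpha^3+\beta^3+\lambda\gamma^3\neq0 .
\]
Put $h=2a\alpha^2+b\beta^2+\lambda c\gamma^2$. Comparing the coefficients of $t^2$ and of $t$ gives
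\begin{equation}
\label{vieta}
g\,(r+s)=-3h,\qquad g\,rs\equiv-2\alpha\pmod 3 .
\end{equation}
Hence $q_1+q_2+q_3=3\bigl(q_1-(h/g)\,d\bigr)$, and it remains to show that $h/g\in K$.

This is clear if $g$ is a unit, so let $g\in\p$. Then $\alpha\in\p$ by (\ref{vieta}), and therefore $\beta+\gamma\equiv g\equiv0\pmod{\p}$. As $d$ is primitive, $d\equiv\pm(0,1,-1)\pmod{\p}$. Now (\ref{cube}) and Lemma \ref{lem2}(ii) give
\[
g\equiv\pm(1-\lambda)\pmod{\p^3},\qquad h\equiv b+c\equiv0\pmod{\p}.
\]
So $\nu(g)=1\le\nu(h)$. This proves (\ref{sum}) and Proposition \ref{adm}. \qed

\medskip
Proposition \ref{adm}, Lemma \ref{lem2}(iii) and Proposition \ref{prop1} together prove Theorem \ref{maintheorem}.

\section{A cubic surface over a number field}
\label{global}

In \cite[Section 7]{kan1}, Kanevsky considers smooth cubic surfaces over a number field that have a rational point, a non-associative loop at one place, and reduction to a cone over a smooth cubic curve at another. He conjectures that their rational points also have a non-associative loop of classes. The proof above gives one instance of this.

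\begin{proposition}
Let $L=\mathbb{Q}(\theta)$, and let $V$ be the surface $T_0^3+T_1^3+T_2^3+(2\theta-1)T_3^3=0$ over $L$. Then congruence modulo $\p^3$ is admissible on $V(L)$, and its CML of classes is non-associative.
\end{proposition}

\begin{proof}
The coefficient $\lambda=2\theta-1$ satisfies $\nu(\lambda-1)=1$. So $\A$ is admissible on $V(k)$. Its restriction to $V(L)$ is then admissible, and $V(L)/\A$ is a subloop of $V(k)/\A$. Since $f(\theta,-1,1)=0$, we may take $Q=P(\theta,-1,1)$ in Section \ref{nonassoc}. All the points and maps used there are then defined over $L$, so the argument applies to $V(L)/\A$.
\end{proof}

Here $2\theta-1$ generates a prime of norm $7$, at which $V$ reduces to the cone over the Fermat cubic curve. So this surface satisfies both the hypotheses and the conclusion of the conjecture. We make no claim about the general case.

\end{document}
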